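# A quantile coupling proof of the Beutner–Zähle representation of $V$-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beutner and Zähle represented $V$-statistics as integrals of the empirical process against measures generated by the kernel, and deduced limit theorems by continuous mapping. We prove their representation from Fubini's theorem and the quantile transform, without quoting any integration-by-parts formula. The proof covers all estimators admitted by their theorem. It also shows that, if the estimator is a distribution function, all their boundary conditions and their condition on the sections of the kernel can be deleted. In a separate section we give a short proof of their non-central limit theorem for weighted empirical processes of linear long-memory sequences, with the normalizing constants corrected.

## 1. Introduction

Limit theorems for $U$- and $V$-statistics are traditionally derived from the decompositions of von Mises [19] and Hoeffding [13]. Beutner and Zähle [5] found a representation that reduces them, in the degenerate and the non-degenerate case alike, to limit theorems for the empirical process. The purpose of this article is to give a simpler proof of that representation.

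Let $F$ be a distribution function (df) on $\mathbb R$, let $F_n$ be an estimator of $F$, and put $H:=F_n-F$. For a measurable kernel $g:\mathbb R^2\to\mathbb R$ set

$$
V_g(F):=\iint g(x,y)\,dF(x)\,dF(y),
$$

and let $g_{1,F}:=\int g(\cdot,y)\,dF(y)$ and $g_{2,F}:=\int g(x,\cdot)\,dF(x)$. Inserting $dF_n=dF+dH$ gives the von Mises decomposition

$$
V_g(F_n)-V_g(F)=\sum_{i=1}^2\int g_{i,F}\,dH+\iint g(x,y)\,dH(x)\,dH(y). \tag{1}
$$

The main result of [5], Theorem 3.3, states that under suitable conditions

$$
V_g(F_n)-V_g(F)=\Phi_1(H)+\Phi_2(H)+\Phi_3(H), \tag{2}
$$

where

$$
\Phi_i(f):=-\int f(x-)\,dg_{i,F}(x)\quad(i=1,2),\qquad \Phi_3(f):=\iint f(x-)f(y-)\,dg(x,y).
$$

The proof in [5] quotes a one-dimensional integration-by-parts formula from [4] and a two-dimensional one, with eight boundary terms, from Gill, van der Laan and Wellner [9]. The boundary terms are then assumed to vanish at infinity. Further multivariate formulas, again with boundary or marginal terms, were later given by Berghaus, Bücher and Volgushev [3], Radulović, Wegkamp and Zhao [17], and Ansari [1].

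To explain our argument, suppose that $F_n$ is a df, and let $\xi,\xi'$ have dfs $F_n,F$. Then $H(s-)$ is the mean of $\mathbf 1_{\{\xi<s\}}-\mathbf 1_{\{\xi'<s\}}$. As a function of $s$, this difference is the signed indicator of an interval. Integrating a product of two such indicators against $dg$ returns four values of $g$, so the quadratic terms of (1) and (2) differ only in the order of integration. If $\xi$ and $\xi'$ are coupled through their quantiles, the mean *absolute* value of the difference is exactly $|H(s-)|$. Hence Fubini's theorem applies as soon as $\Phi_3(H)$ is defined, and no boundary term arises.

Both ingredients are classical. Writing increments as integrals of indicators is the usual proof of Hoeffding's covariance identity; see Hoeffding [12], Lehmann [15], and Block and Fang [6]. The property of the quantile coupling is the one behind the formula for the $L^1$-Wasserstein distance on the line; see Vallender [18]. We are not aware of an earlier use of their combination for (2).

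The article is organized as follows. Section 2.1 contains the complete proof of (2). Section 2.2 gives examples, and Section 2.3 deduces the weak limit theorem [5, Theorem 3.15]. Section 3, which is independent of Section 2, treats the non-central limit theorem [5, Theorem 4.1] through which (2) is applied to long-memory data.

## 2. Representation (2): Conditions, proof, and applications

Let $\mathbb{BV}$ be the space of right-continuous functions on $\mathbb R$ that are locally of bounded variation. Let $\mathbb{BV}^2$ be the space of upper right-continuous functions on $\mathbb R^2$ that are locally of bounded variation in the sense of Vitali. Functions $\psi\in\mathbb{BV}$ and $g\in\mathbb{BV}^2$ generate signed Radon measures, determined by $d\psi((x,x'])=\psi(x')-\psi(x)$ and

$$
dg\big((x,x']\times(y,y']\big)=g(x',y')-g(x,y')-g(x',y)+g(x,y). \tag{3}
$$

Their total variation measures are denoted by $|d\psi|$ and $|dg|$.

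### 2.1. Conditions for the representation (2), and its proof

The following conditions are required almost surely for every $n$. The first one only says that the terms in (1) and (2) are defined.

**Assumption 2.1.**

(a) $F_n$ is non-decreasing and càdlàg with variation at most $1$, and $\iint|g|\,dA\,dB<\infty$ for all $A,B\in\{F,F_n\}$.

(b) $g_{i,F}\in\mathbb{BV}$ and $\int|H(x-)|\,|dg_{i,F}|(x)<\infty$ for $i=1,2$.

(c) $g\in\mathbb{BV}^2$ and $\iint|H(x-)H(y-)|\,|dg|(x,y)<\infty$.

**Assumption 2.2.** All sections $g(x,\cdot)$ and $g(\cdot,y)$ belong to $\mathbb{BV}$, and $H(x)g_{i,F}(x)\to0$ as $|x|\to\infty$ for $i=1,2$. Moreover, as $I=(a,a']$ and $J=(b,b']$ increase to $\mathbb R$, the following terms tend to zero:

$$
\begin{aligned}
R_1&:=\Big[H(y)\int_I H(x-)\,g(dx,y)\Big]_{y=b}^{y=b'},\\
R_2&:=\Big[H(x)\int_J H(y-)\,g(x,dy)\Big]_{x=a}^{x=a'},\\
R_3&:=\Big[\big[H(x)H(y)g(x,y)\big]_{x=a}^{x=a'}\Big]_{y=b}^{y=b'}.
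\end{aligned}
$$

Together, these are the hypotheses of [5, Theorem 3.3]. That theorem is therefore case (ii) below.

**Theorem 2.3.** *Let Assumption 2.1 hold, and suppose that either*

*(i) $F_n$ is a df, or*

*(ii) Assumption 2.2 holds.*

*Then almost surely, for every $n$,*

$$
\int g_{i,F}\,dH=\Phi_i(H)\quad(i=1,2),\qquad \iint g\,dH\,dH=\Phi_3(H). \tag{4}
$$

*In particular, the representation (2) holds.*

The theorem rests on one deterministic lemma.

**Lemma 2.4.** *Let $h$ and $k$ be right-continuous functions of bounded variation on $\mathbb R$ that vanish at $\pm\infty$. Let $\psi\in\mathbb{BV}$ and $g\in\mathbb{BV}^2$. Each of the identities*

$$
\int\psi\,dh=-\int h(s-)\,d\psi(s), \tag{5}
$$

$$
\iint g(x,y)\,dh(x)\,dk(y)=\iint h(s-)k(t-)\,dg(s,t) \tag{6}
$$

*holds whenever both of its sides converge absolutely.*

**Proof.** Write $h=A-B$, where $A$ and $B$ are the cumulative functions of the positive and the negative part of $dh$. Both parts have the same mass $m$. For $u\in(0,m)$ put

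$$
x_u:=\inf\{x:A(x)>u\},\qquad x_u':=\inf\{x:B(x)>u\}.
$$

Then $x_u<s$ if and only if $u<A(s-)$, and likewise for $x_u'$ and $B$. So $u\mapsto x_u$ and $u\mapsto x_u'$ carry Lebesgue measure on $(0,m)$ to $dA$ and $dB$, and

$$
\chi_u(s):=\mathbf 1_{\{x_u<s\}}-\mathbf 1_{\{x_u'<s\}}=\mathbf 1_{\{u<A(s-)\}}-\mathbf 1_{\{u<B(s-)\}}.
$$

The second expression shows that

$$
\int_0^m\chi_u(s)\,du=h(s-),\qquad \int_0^m|\chi_u(s)|\,du=|h(s-)|. \tag{7}
$$

The first shows that $\chi_u=\mathbf 1_{(x_u,x_u']}$ if $x_u\le x_u'$, and $\chi_u=-\mathbf 1_{(x_u',x_u]}$ otherwise. Define $y_v,y_v',\eta_v$ from $k$ in the same way. By the definition of $d\psi$ and $dg$, whatever the order of the endpoints,

$$
\psi(x_u)-\psi(x_u')=-\int\chi_u(s)\,d\psi(s),
$$

$$
g(x_u,y_v)-g(x_u',y_v)-g(x_u,y_v')+g(x_u',y_v')=\iint\chi_u(s)\eta_v(t)\,dg(s,t).
$$

Integrate the first identity in $u$ and the second in $(u,v)$. On the left we obtain the left-hand sides of (5) and (6). On the right, the second equation in (7) justifies Fubini's theorem, and the first then gives the right-hand sides of (5) and (6). $\square$

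**Proof of Theorem 2.3.** Fix $n$ and an outcome for which the assumptions hold. All integrals in (4) converge absolutely, by Assumption 2.1 and $|dH|\le dF_n+dF$.

(i) Apply Lemma 2.4 with $h=k=H$.

(ii) Now $H$ need not vanish at $\pm\infty$, so we apply the lemma to $H_I:=H\mathbf 1_{[a,a')}$, where $I=(a,a']$. This function satisfies

$$
H_I(s-)=H(s-)\mathbf 1_I(s),\qquad \mathbf 1_I\,dH=dH_I+\partial_I,\qquad\text{where }\partial_I:=H(a')\delta_{a'}-H(a)\delta_a .
$$

By (3) and the condition on its sections, $g$ is locally bounded. Thus the integrals below converge absolutely. From (5),

$$
\int_I g_{i,F}\,dH=-\int_IH(s-)\,dg_{i,F}(s)+\big[Hg_{i,F}\big]_a^{a'}.
$$

Next integrate $g$ against $(dH_I+\partial_I)\otimes(dH_J+\partial_J)$. Apply (6) to $dH_I\otimes dH_J$, and apply (5) to the sections of $g$ that occur in the two mixed products. This gives

$$
\iint_{I\times J}g\,dH\,dH=\iint_{I\times J}H(s-)H(t-)\,dg(s,t)-R_1-R_2+R_3 .
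$$

Take $I=J=(-N,N]$ and let $N\to\infty$. Dominated convergence and Assumption 2.2 yield (4). $\square$

**Remark 2.5.** Case (ii) is needed only for estimators that are not dfs. For these, Assumption 2.1 alone does not suffice. If $g\equiv1$ and $F_n=F/2$, the two sides of (2) are $-3/4$ and $0$.

### 2.2. Examples for the representation (2)

Let $F_n$ be the empirical df $\hat F_n$ of observations with df $F$. By case (i), only Assumption 2.1 has to be checked; compare [5, Examples 3.10 and 3.11].

**Example 2.6 (Gini's mean difference).** For $g(x,y)=|x-y|=x+y-2(x\wedge y)$, the measure $dg$ is $-2$ times the image of Lebesgue measure under $x\mapsto(x,x)$. If $F$ has a finite first moment, then $dg_{i,F}=(2F-1)\,dx$ and $\int|H|\,dx<\infty$. Hence

$$
V_g(\hat F_n)-V_g(F)=-2\int H\,(2F-1)\,dx-2\int H^2\,dx .
$$

**Example 2.7 (Variance).** Let $g(x,y)=\frac12(x-y)^2$, and let $F$ have mean $\mu$ and a finite second moment. Then $dg=-dx\,dy$, $dg_{i,F}=(x-\mu)\,dx$ and $\int(1+|x|)|H(x)|\,dx<\infty$. Hence

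$$
V_g(\hat F_n)-V_g(F)=-2\int H(x)(x-\mu)\,dx-\Big(\int H\,dx\Big)^2 .
$$

### 2.3. The weak limit theorem

Let $(\mathbf V,d)$ be a metric space of bounded càdlàg functions, equipped with the $\sigma$-algebra generated by the coordinate projections. As in Pollard [16], convergence in distribution means convergence of the expectations of all bounded, continuous, measurable functions. The $V$-statistic is called *degenerate* if $\sum_{i=1}^2\int g_{i,F}\,dH=0$ almost surely for every $n$.

**Theorem 2.8.** *Let the hypotheses of Theorem 2.3 hold, and let $\Phi_1,\Phi_2,\Phi_3$ be well defined, measurable and continuous on $\mathbf V$. Let $0<c_n\to\infty$, and suppose that the $B_n:=c_n(F_n-F)$ are random elements of $\mathbf V$ that converge in distribution to $B^\circ$. Then*

$$
c_n\big(V_g(F_n)-V_g(F)\big)\xrightarrow{\ \mathsf d\ }\Phi_1(B^\circ)+\Phi_2(B^\circ).
$$

*If the $V$-statistic is degenerate, then also*

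$$
c_n^2\big(V_g(F_n)-V_g(F)\big)\xrightarrow{\ \mathsf d\ }\Phi_3(B^\circ).
$$

**Proof.** By (2) and homogeneity,

$$
c_n\big(V_g(F_n)-V_g(F)\big)=(\Phi_1+\Phi_2)(B_n)+c_n^{-1}\Phi_3(B_n).
$$

For $\Phi\in\{\Phi_1+\Phi_2,\Phi_3\}$ and bounded continuous $f:\mathbb R\to\mathbb R$, the function $f\circ\Phi$ is bounded, continuous and measurable. Hence $\Phi(B_n)\to\Phi(B^\circ)$ in distribution. Slutsky's lemma on $\mathbb R$ gives the first assertion. In the degenerate case the first summand vanishes by (4), and multiplication by $c_n$ gives the second. $\square$

## 3. The weighted empirical process of linear long-memory sequences

Let $X_t:=\sum_{s\ge0}a_s\varepsilon_{t-s}$, where the $\varepsilon_i$ are i.i.d. with df $G$, mean zero and variance $\sigma^2$. Let $F$ be the df of $X_t$. Put $\phi_\lambda(x):=(1+|x|)^\lambda$. For fixed $\lambda\ge0$ write $\phi:=\phi_\lambda$, and let $\mathbb D_\phi$ be the space of càdlàg functions with $\|f\|_\phi:=\sup\phi|f|<\infty$.

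Define polynomials by $P_0:=1$ and, for $j\ge1$, by $P_j'=P_{j-1}$ and $\mathbb EP_j(X_0)=0$. Thus $j!P_j$ is the $j$th Appell polynomial of $F$. Set

$$
\bar P_{n,j}:=\frac1n\sum_{t=1}^nP_j(X_t),\qquad \mathcal E_{n,p}:=\hat F_n-\sum_{j=0}^p(-1)^jF^{(j)}\bar P_{n,j}.
$$

Expansions of this kind go back to Dehling and Taqqu [7] for Gaussian sequences, and to Ho and Hsing [10], Koul and Surgailis [14] and Wu [20] for linear ones.

**Theorem 3.1.** *Let $p\in\mathbb N$ and $\lambda\ge0$, and assume that:*

*(a) $a_s=s^{-\beta}\ell(s)$ for $s\ge1$, where $\beta\in(\frac12,1)$ and $\ell$ is slowly varying at infinity;*

*(b) $\mathbb E|\varepsilon_0|^{2q}<\infty$, where $q:=(2+\lambda)\vee p$;*

*(c) $G$ is $p+1$ times differentiable, and $\int|G^{(j)}|^2\phi^2\,dx<\infty$ for $1\le j\le p+1$;*

*(d) $p\kappa<\frac12$, where $\kappa:=\beta-\frac12$.*

*Then, with $b_n:=n^{p\kappa}\ell(n)^{-p}$,*

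$$
b_n\,\mathcal E_{n,p-1}\xrightarrow{\ \mathsf d\ }(-1)^pF^{(p)}Z_p\qquad\text{in }(\mathbb D_\phi,\|\cdot\|_\phi),
$$

*where, for a standard Gaussian white noise $W$,*

$$
Z_p:=\sigma^p\int_{u_1<\dots<u_p<1}\Big\{\int_0^1\mathbf 1_{\{v>u_p\}}\prod_{j=1}^p(v-u_j)^{-\beta}\,dv\Big\}\,W(du_1)\cdots W(du_p).
$$

As in [5], the limit law is identified by the scalar theorem of Avram and Taqqu [2, Theorem 2]: *under (a), (d) and $\mathbb E|\varepsilon_0|^{2p}<\infty$,*

$$
b_n\bar P_{n,p}\xrightarrow{\ \mathsf d\ }Z_p. \tag{8}
$$

**Remark 3.2.** The hypotheses are those of [5, Theorem 4.1]. The conclusion printed there needs two corrections.

(i) It has $j!P_j$ in place of $P_j$. This makes no difference to $\mathcal E_{n,p-1}$ for $p\le2$. For $p\ge3$ it leaves an extra term $-F''\bar P_{n,2}$, which by (8) is of larger order than $1/b_n$.

(ii) It has a constant depending only on $p$ and $\beta$ in place of $\sigma^p$. But replacing $(\varepsilon_i,a_s)$ by $(2\varepsilon_i,a_s/2)$ leaves $X_t$ unchanged and multiplies $b_n$ by $2^p$.

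The substance of Theorem 3.1 is the uniform estimate

$$
\|\mathcal E_{n,p}\|_\phi=O_{\mathbb P}(n^{-\theta})\qquad\text{for some }\theta>p\kappa. \tag{9}
$$

In [5] the remainder is controlled by expanding the Appell polynomials into multilinear forms and quoting Wu's uniform reduction principle [20, Theorem 2]. We prove (9) directly. From Wu [20, 21] we keep the splitting into a martingale and a smooth part, and the use of a weighted Sobolev inequality. Bounding martingale projections order by order is also an idea of Ho and Hsing [10, 11] and Wu [20]. The simplification is that the polynomials are subtracted first. The smooth part is then an average of a single function whose first derivatives have mean zero, and no multilinear forms occur.

Of (a), the proof of (9) uses only that not all $a_s$ vanish and that

$$
|a_s|=O(s^{-1/2-\gamma})\qquad\text{for every }\gamma<\kappa. \tag{10}
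$$

After shifting the index to the first non-zero coefficient and rescaling the innovations, we may therefore assume $a_0=1$. Put $Y_t:=X_t-\varepsilon_t$ and $\mathcal F_t:=\sigma(\varepsilon_i:i\le t)$. By (b) and the Marcinkiewicz–Zygmund inequality, $\mathbb E|Y_0|^{2q}<\infty$. For a random element $\xi$ of a separable Hilbert space with norm $\|\cdot\|$, we write $\|\xi\|_2:=(\mathbb E\|\xi\|^2)^{1/2}$.

**Lemma 3.3.** *Let $r\ge1$, and let $K$ be an $r$ times continuously differentiable map from $\mathbb R$ into a separable Hilbert space. Suppose that*

$$
\|K^{(j)}(y)\|\le C(1+|y|)^{q-(j\wedge2)}\quad(1\le j\le r),\qquad \mathbb EK^{(j)}(Y_0)=0\quad(0\le j<r).
$$

*Then $\big\|\frac1n\sum_{t=1}^nK(Y_t)\big\|_2=O(n^{-\theta})$ whenever $0<\theta<(r\kappa)\wedge\frac12$.*

**Proof.** Let $\Pi_m:=\mathbb E[\,\cdot\,|\mathcal F_{-m}]-\mathbb E[\,\cdot\,|\mathcal F_{-m-1}]$ and $\delta_m(K):=\|\Pi_mK(Y_0)\|_2$. The variable $K(Y_0)$ is centered and square integrable, and $\bigcap_m\mathcal F_{-m}$ is trivial. So $K(Y_0)$ is the orthogonal sum of the $\Pi_mK(Y_0)$, $m\ge1$. We show by induction on $r$ that

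$$
\delta_m(K)=O(m^{-1/2-\theta}). \tag{11}
$$

The variable $U:=Y_0-a_m\varepsilon_{-m}$ does not involve $\varepsilon_{-m}$, so $\Pi_mK(U)=0$. For $r=1$ the mean value theorem gives

$$
\|K(Y_0)-K(U)\|\le C|a_m|\,(1+|Y_0|+|\varepsilon_{-m}|)^q.
$$

Thus $\delta_m(K)=O(|a_m|)$, and (11) follows from (10).

For $r\ge2$, Taylor's formula gives in the same way

$$
\|K(Y_0)-K(U)-a_m\varepsilon_{-m}K'(U)\|_2=O(a_m^2),\qquad \|K'(Y_0)-K'(U)\|_2=O(|a_m|).
$$

Since $\Pi_m(\varepsilon_{-m}K'(U))=\varepsilon_{-m}\mathbb E[K'(U)|\mathcal F_{-m-1}]$, and $K'(Y_0)$ is centered, we obtain

$$
\delta_m(K)\le C|a_m|\,\big\|\mathbb E[K'(Y_0)|\mathcal F_{-m-1}]\big\|_2+Ca_m^2
=C|a_m|\Big(\sum_{s>m}\delta_s(K')^2\Big)^{1/2}+Ca_m^2 .
$$

The map $K'$ satisfies the hypotheses with $r-1$ and $\theta(r-1)/r$, so the square root is $O(m^{-\theta(r-1)/r})$. By (10), $|a_m|=O(m^{-1/2-\theta/r})$ and $a_m^2=O(m^{-1})$. This proves (11).

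By orthogonality and stationarity, for $h\ge0$,

$$
|\mathbb E\langle K(Y_0),K(Y_h)\rangle|\le\sum_{m\ge1}\delta_m(K)\,\delta_{m+h}(K)=O\big((1+h)^{-2\theta}\big).
$$

Summing these covariances gives the assertion, because $2\theta<1$. $\square$

We apply the lemma in $\mathbb H:=L^2(\phi^2dx)$, with norm $\|\cdot\|$. Translations act continuously on $\mathbb H$, and $\|f(\cdot-y)\|\le\phi(y)\|f\|$ because $\phi(x+y)\le\phi(x)\phi(y)$. If $f$ is locally absolutely continuous and $f,f'\in\mathbb H$, then

$$
\|f\|_\phi^2\le2\|f\|\,\|f'\|. \tag{12}
$$

Indeed, $\phi(x)^2f(x)^2\le2\int_x^\infty|ff'|\phi^2$ for $x\ge0$, and symmetrically for $x\le0$.

By (c) and (12), the functions $G',\dots,G^{(p)}$ are bounded. Differentiating $F=\mathbb EG(\cdot-Y_0)$ therefore gives

$$
F^{(j)}=\mathbb EG^{(j)}(\cdot-Y_0)\in\mathbb H,\qquad 1\le j\le p+1. \tag{13}
$$

For $j=p+1$ this holds by Fubini's theorem, with $F^{(p+1)}$ understood as the density of $F^{(p)}$. In particular $F',\dots,F^{(p)}\in\mathbb D_\phi$.

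**Lemma 3.4.** *The process $M_n:=\hat F_n-\frac1n\sum_{t=1}^nG(\cdot-Y_t)$ satisfies $\|M_n\|_\phi=O_{\mathbb P}\big(\sqrt{(\log n)/n}\big)$.*

**Proof.** We use Nemirovski's argument. The $\ell^\rho$-norm on $\mathbb R^N$, $\rho\ge2$, satisfies

$$
|u+v|_\rho^2\le|u|_\rho^2+\langle\nabla|u|_\rho^2,v\rangle+(\rho-1)|v|_\rho^2;
$$

see [8, Lemma 2.1]. For $N\ge8$ take $\rho=\log N$, so that $|v|_\infty\le|v|_\rho\le e|v|_\infty$. Apply the inequality to the partial sums of square integrable martingale differences $v_t$. The middle term has mean zero, and hence

$$
\mathbb E\Big|\sum_{t=1}^nv_t\Big|_\infty^2\le e^2\log N\sum_{t=1}^n\mathbb E|v_t|_\infty^2. \tag{14}
$$

Now $M_n(x)$ is the average of the martingale differences $D_t(x):=\mathbf 1_{\{X_t\le x\}}-G(x-Y_t)$. Since $\mathbf 1_{\{z\le x\}}-\mathbf 1_{\{0\le x\}}$ vanishes for $|x|>|z|$, we have

$$
\sup_x\phi_{\lambda+1}(x)|D_t(x)|\le\phi_{\lambda+1}(X_t)+\int\phi_{\lambda+1}(Y_t+z)\,dG(z).
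$$

The right-hand side is stationary and square integrable. It follows that $\sup_{|x|\ge n}\phi|M_n|=O_{\mathbb P}(1/n)$.

Let $\Gamma$ be the grid in $[-n,n]$ of mesh $h:=n^{-\lceil\lambda\rceil-1}$. It has polynomially many points, so (14) with $v_t=(\phi(x)D_t(x))_{x\in\Gamma}$ gives $\max_\Gamma\phi|M_n|=O_{\mathbb P}(\sqrt{(\log n)/n})$. Finally, $\hat F_n$ is monotone and $G$ is Lipschitz. For neighboring grid points $u\le x\le v$ we thus have

$$
M_n(u)-Ch\le M_n(x)\le M_n(v)+Ch.
$$

Hence $\sup_{|x|\le n}\phi|M_n|\le2^\lambda\max_\Gamma\phi|M_n|+O(1/n)$. $\square$

**Proof of Theorem 3.1.** Put $Q_j(y):=\mathbb EP_j(y+\varepsilon_0)$. Then $Q_0=1$, and $Q_j'=Q_{j-1}$ and $\mathbb EQ_j(Y_0)=0$ for $1\le j\le p$. Define

$$
K(y):=G(\cdot-y)-\sum_{j=0}^p(-1)^jF^{(j)}Q_j(y),\qquad S_n:=\frac1n\sum_{t=1}^nK(Y_t).
$$

Then

$$
\mathcal E_{n,p}=M_n+S_n-\sum_{j=1}^p(-1)^jF^{(j)}\,\frac1n\sum_{t=1}^n\big(P_j(X_t)-Q_j(Y_t)\big). \tag{15}
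$$

The variables $P_j(X_t)-Q_j(Y_t)$ are stationary, square integrable martingale differences. So the last term is $O_{\mathbb P}(n^{-1/2})$ in $\mathbb D_\phi$. In view of Lemma 3.4 and (d), it remains to bound $S_n$.

For $0\le j\le p$ we have $G^{(j)}(\cdot-y)-G^{(j)}=-\int_0^yG^{(j+1)}(\cdot-u)\,du$, with a continuous $\mathbb H$-valued integrand. Taking $j=0$, $y=Y_0$ and expectations shows that $F-G\in\mathbb H$. Thus $K$ maps $\mathbb R$ into $\mathbb H$ and is $p+1$ times continuously differentiable, with

$$
K^{(i)}(y)=(-1)^iG^{(i)}(\cdot-y)-\sum_{j=i}^p(-1)^jF^{(j)}Q_{j-i}(y).
$$

For $i\ge1$ its norm is at most $C(1+|y|)^{\lambda\vee(p-i)}$, and $\lambda\vee(p-i)\le q-(i\wedge2)$. By (13), $\mathbb EK^{(i)}(Y_0)=0$ for $0\le i\le p$. So Lemma 3.3 applies to $K$ with $r=p+1$. By the same computation it applies with $r=p$ to the derivative in the spatial variable,

$$
y\mapsto G'(\cdot-y)-\sum_{j=0}^p(-1)^jF^{(j+1)}Q_j(y).
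$$

Now (12) and the Cauchy–Schwarz inequality give

$$
\mathbb E\|S_n\|_\phi^2\le2\|S_n\|_2\,\|S_n'\|_2=O(n^{-\theta_1-\theta_2})
$$

for all positive $\theta_1<((p+1)\kappa)\wedge\frac12$ and $\theta_2<p\kappa$. By (d) we can choose them with $\theta_1+\theta_2>2p\kappa$. This proves (9).

Since $\ell$ is slowly varying, (9) implies $b_n\|\mathcal E_{n,p}\|_\phi\to0$ in probability. Moreover,

$$
b_n\mathcal E_{n,p-1}=(-1)^pF^{(p)}\,b_n\bar P_{n,p}+b_n\mathcal E_{n,p}.
$$

By (8), the first term converges in distribution to $(-1)^pF^{(p)}Z_p$. This limit lies in a one-dimensional, hence separable, subspace of $\mathbb D_\phi$, so Slutsky's lemma completes the proof. $\square$
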